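\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Self-Assembly of Every Shape without Scaling using Repulsive Forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known ways to assemble an arbitrary shape $S$ from $O(\frac{K(S)}{\log K(S)})$ passive tile types, where $K$ is Kolmogorov complexity, build a magnified copy of $S$. We remove the magnification. In the seeded tile assembly model with negative interactions of Doty, Kari, and Masson, every finite connected shape is assembled exactly, one tile per cell, by a system of size $O(\frac{K(S)}{\log K(S)})$. This is optimal for every shape. The shape may have strands and holes of width one. Tiles attach one at a time in arbitrary order, every execution is finite, all garbage has constant size, and the result is fully connected. The temperature, the seed, and the finite table of interactions between distinct glues do not depend on the shape.
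\end{abstract}

\section{Introduction}\label{sec:intro}

How many kinds of tile does it take to build a given shape? Soloveichik and Winfree~\cite{SW} answered this question up to magnification. In the abstract tile assembly model, some scaled copy of $S$ can be built from $\Theta(\frac{K(S)}{\log K(S)})$ tile types. Their scale factor grows with the running time of a shortest program for $S$. It cannot simply be dropped, since in that model a $1\times n$ line needs $n$ tile types although it has a description of $O(\log n)$ bits.

Later work reduced the scale by letting tiles be removed. Demaine, Patitz, Schweller, and Summers~\cite{DPSS} reach scale $O(\log |S|)$ with two stages and an enzyme that dissolves tiles. They avoid scaling for shapes that have a special decomposition into rectangles. Schiefer and Winfree~\cite{ScW} reach constant scale by placing the tiles under the control of a chemical reaction network. Luchsinger, Schweller, and Wylie~\cite{LSW} reach scale 24 in a \emph{passive} model, in which tiles never change and no experimenter intervenes: the two-handed model with repulsive glues. For a general shape, each of these results builds something other than the shape that was asked for.

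In this paper we show that passive tiles can build the shape itself. We work in the model of Doty, Kari, and Masson~\cite{DKM}, where single tiles attach to a seed and repulsion can break an assembly apart. We prove that the smallest system that assembles $S$ at scale 1 has size $\Theta(\frac{K(S)}{\log K(S)})$, for \emph{every} finite connected $S$ (Theorems~\ref{thm:main} and~\ref{thm:lower}). To our knowledge this is the first such result in any passive model.

The model differs from that of~\cite{LSW} in two ways. First, it is seeded. A strand of width one may need bonds that reach the temperature, and in a two-handed model such bonds would also join free monomers. Second, distinct glues may interact, which~\cite{DKM} allows and~\cite{LSW} does not. We use one fixed finite table of such interactions, so it carries no information about $S$, and we count interacting pairs of glues in the size of a system.

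\textbf{Our Approach.}
At scale 1 the shape has no room for wires or gadgets. We therefore print it from the bottom up, underneath a machine that rises as it works. Three difficulties arise.
\begin{enumerate}
\item The printed part can consist of many separate strands. Each must be held at all times, by bonds too weak to attract anything to the finished shape.
\item A tile at the bottom of a gap of width one may arrive arbitrarily late, and the machine cannot look down to check for it.
\item The force that pulls a holder off the print must not pull the print off the machine.
\end{enumerate}
We solve the first by choosing the printing order carefully. For the second, the last tile of each new holder is what expels the next old holder. The third is settled by a flow argument.

\textbf{Additional Related Work.}
Discarding used parts of a computation by repulsion is due to~\cite{DKM}. Schweller and Sherman~\cite{SS} showed how to do so with constant waste per step. Our gadgets use their idea of gripping an assembly and then prying off a small part of it. Nubots build computable shapes with few states, but their monomers move and change state~\cite{Nubots}. Constantly many tile types suffice for scaled shapes if the shape is encoded in a sequence of temperatures~\cite{Sum} or in very large strengths~\cite{CLSW}. In the first of these models scaling is provably necessary~\cite{Sum}.

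\textbf{Paper layout.}
Section~\ref{sec:defs} defines the model and Section~\ref{sec:overview} outlines the construction. Section~\ref{sec:beam} builds the machine, and Section~\ref{sec:print} shows how it prints. The main theorem is proved in Section~\ref{sec:main}, the lower bound in Section~\ref{sec:lower}, and the encoding of the program in Section~\ref{sec:encode}. Section~\ref{sec:conclusion} lists open problems.

\section{Definitions and Model}\label{sec:defs}

\subsection{Seeded Assembly with Negative Interactions}

\textbf{Tiles and Assemblies.}
A \emph{tile type} is a unit square with a glue on each side. A symmetric function $\mathrm{str}$ assigns an integer strength to each pair of glues. An \emph{assembly} is a finite set of tiles at distinct cells of $\mathbb Z^2$, considered up to translation. Its \emph{shape} is its set of cells. The \emph{weight} between two adjacent tiles is the strength of their abutting glues, and the weight between two sets of tiles is the sum over adjacent pairs. A \emph{cut} is a partition of an assembly into two nonempty sets.

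\textbf{Producibility.}
A \emph{system} $\Gamma=(T,\mathrm{str},\sigma,\tau)$ has a tile set $T$, a seed assembly $\sigma$, and a temperature $\tau$. There are two kinds of \emph{event}~\cite{DKM}. A tile may \emph{attach} at a vacant cell if its weight with the assembly is at least $\tau$. An assembly may \emph{break} into either side of a cut of weight less than $\tau$. Events occur in any order. In particular, an assembly may keep growing while it is able to break, and anything that breaks off may keep growing too. An assembly is \emph{producible} if it arises from $\sigma$ by events, and \emph{terminal} if no event applies to it.

The \emph{size} of $\Gamma$ is $|T|$ plus the number of pairs of glues with nonzero strength. If only equal glues interact, this is $\Theta(|T|)$. Without the second term, information could be hidden in $\mathrm{str}$~\cite{ACG}.

\begin{definition}[Exact Assembly with bounded garbage]\label{def:exact}
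Let some tile types be marked \emph{final}. A system \emph{exactly assembles} $S$ with garbage bound $g$ if
\begin{enumerate}
\item exactly one terminal producible assembly $A$ contains a final tile, and $A$ has shape $S$;
\item every producible assembly with more than $g$ tiles can be turned into $A$ by events; and
\item there is no infinite sequence of events starting from the seed.
\end{enumerate}
\end{definition}

The first condition is the criterion of~\cite{DKM}, and the second is that of~\cite{LSW}. The third makes success independent of the order of events.

\subsection{Descriptional Complexity}

\begin{definition}[Kolmogorov Complexity]
Fix a universal Turing machine $U$. Then $K(S)$ is the least length of a binary input on which $U$ lists the cells of a translate of $S$.
\end{definition}

\section{Concept/Construction Overview}\label{sec:overview}

\subsection{Conceptual Overview}

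The machine is a \emph{beam} made of vertical \emph{rods}, one per column. The tops of the rods form a Turing machine tape, on which a head made of \emph{hands} walks. The printed tiles hang from the bottoms of the rods. The basic step replaces a rod by one that sits two rows higher, while final tiles fill the cells that become free.

\paragraph{Process Overview:}
\begin{enumerate}
\item Write a shortest program for $S$ on the tape and run it.
\item Replace rods from left to right, printing about two rows of $S$. Repeat until $S$ is complete.
\item Shorten the beam to constant length and release the shape.
\end{enumerate}

\subsection{Construction Overview}

The temperature is $\tau=100$. We specify weights between sides of tile types directly, which is possible because each side can have its own glue. Weights that are not mentioned are 0. A \emph{veto} is a weight of $-10^8$. A vetoed tile cannot attach until the vetoing neighbor has left.

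The machine consists of \emph{pieces}. A piece is a rooted tree of tiles of distinct types. Its edges, the \emph{joints}, are private glues of strength $10^6$, with one exception in Section~\ref{sec:print}. A piece therefore grows from its root, each tile following its parent. A root has two \emph{supports}, of weights 70 and 30, which belong to two different pieces. It attaches only when both are present.

\section{Beam Construction}\label{sec:beam}

\paragraph{Rods.}
The beam occupies an interval of columns, with one vertical piece, a rod, in each. Rods in even columns are \emph{tall}, and rods in odd columns are \emph{short}. For even $x$, columns $x$ and $x+1$ form a \emph{pair}. A pair has a \emph{color} in $\{0,1\}$ and an odd \emph{level} $a$. Neighboring levels differ by at most 2.

The top of the tall rod is in row $a+1000$, and the top of the short rod is in row $a+500$. The lowest tile of a rod is its \emph{foot}. It lies in row $a+1$ unless Section~\ref{sec:print} says otherwise. Each rod follows one of a fixed finite set of \emph{blueprints}. The top of a tall rod displays the blueprints of its pair and a tape symbol.

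The 400 tiles of a short rod in rows $a+60,\dots,a+459$ have weight 25 with any tile of a tall rod on their right. They also have weight 25 with any tile of a tall rod \emph{of their own color} on their left. We call such a connection, of total weight $10^4$, an \emph{interface}.

\paragraph{Hands.}
The root of a hand sits on top of a rod. It gets 30 from that top, and 70 from the \emph{outlet} of the previous hand through a glue that names a state of the finite control. Its type thus records both the state and what the top displays. The hand then grows as follows.
\begin{enumerate}
\item It runs over the next two tall tops and \emph{grips} each with weight 90.
\item It rises to the \emph{arm} of the previous hand, which passes overhead. There it places a tile that repels the arm, lowering the total weight of the previous hand to 99.
\item Its next tile is vetoed by the arm, so it waits until the previous hand has broken off.
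\item It touches one more tall top with weight $-110$. Its net weight with the beam is now 100.
\item It rises into the empty space above the beam and performs at most one of the operations below.
\item It ends with an arm, which runs ten rows above four unused tall tops, and an outlet, which descends just beyond the farthest of them.
\end{enumerate}
The previous hand has weight 100 with the beam, or 170 if it supports the root of a rod. It also has weight 70 with the new root. So the repulsion in step 2 is 71 or 141, and the new hand stays bound by at least $30+180+70-141=139$.

If the level of the farthest pair is not yet known, the outlet offers a different state glue at each of the three possible heights. The control remembers a window of 100 pairs on each side of the head, and it chooses where each hand lands. It can therefore read the next pair outside the window and shift the window in either direction.

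\paragraph{Adding and Trimming.}
To \emph{add} a rod in column $x$ at the left end of the beam, a hand extends its outlet down column $x-1$ to row $a+1$. There it supports the root of the new rod with 70, and the foot of the end rod gives 30. The new rod grows upward, and the next hand takes root on its top.

To \emph{trim} an end rod $V$, a hand descends two columns outside $V$ to row $a+60$. Together with $V$ it supports the root of an \emph{extractor}. The extractor climbs along $V$ with weight 90 per tile and passes over its top. If $V$ is tall, it then descends to the neighboring short top. Its last tile repels the neighboring rod, lowering the total weight of $V$ with its extractor to 99. Meanwhile the hand waits on a veto from $V$, one row below the extractor. It then returns upward through the column of $V$ and lands its successor between the end of the beam and its own grips.

\paragraph{Rebuilding.}
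This operation replaces the pair $(x,x+1)$ by a pair of the other color, with chosen blueprints, and raises its level by $\delta\in\{0,2\}$. Let the old tall rod have its top in row $t$. We require at least 50 pairs on each side, and no top in the window above row $t+2$.
\begin{enumerate}
\item \textbf{Bridge.} A hand $W$ grips 25 further tall tops on the left, crosses over in row $t+20$, and grips 25 tall tops on the right while moving inward. It then turns back along row $t+10$. This arm ends in an outlet inside the arch, to the left of $x$. A branch of the arm descends column $x+1$ to row $t+1$.

\item \textbf{Keeper.} The next hand $H$ omits steps 2 and 3, so $W$ stays. It runs to $(x-1,t+5)$ and descends to row $t+1$. A branch leaves at row $t+\delta+1$ and climbs column $x$. Its tile in row $t+9$ is vetoed by the arm of $W$.

\item \textbf{Old tall rod.} Two extractors take root at $(x\pm1,t)$, each supported by the hand above it and by the old tall rod. They descend along that rod with weight 90 per tile. Each ends with a negative weight on the short top below it. The rod breaks off together with them.

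\item \textbf{New tall rod.} Its root at $(x,t+\delta)$ is supported by $H$ from above (70) and by $W$ from the right (30). It grows downward once the old rod has left. The branch of $W$ in column $x+1$ continues below row $t+1$ as a \emph{finger}, whose first tile is vetoed by the old tall rod.

\item \textbf{Old short rod.} Its extractor is a single tile $D$ on its top. For a suitable $q$, the tile $D$ has weight $q+99$ with that top and $-q$ with any tall rod on its right. On its left it has weight $1$ with the new tall rod, which selects $q$, and it is vetoed by tall rods of the old color. The short rod breaks off together with $D$.

\item \textbf{New short rod.} Let $a$ be the new level. The root lies in row $a+50$ or $a+54$, according to the parity of $x/2$. It gets 70 from the new tall rod, which selects its blueprint, and 30 from the tall rod on its right. The rod grows both up and down.

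\item \textbf{Finish.} The finger ends directly above the place of the new short top. Its last tile is vetoed by a short top of the old color and has weight $-4601$ with the new one. The other weights of $W$ sum to $100+4500+70+30=4700$. So $W$ breaks off, and $H$ goes on as an ordinary hand.
\end{enumerate}

\paragraph{Calibration.}
A rod is \emph{pushing} if its foot has a negative weight $v$ with rod tiles of the other color on its right. Rebuilt tall rods are pushing. A rebuilt short rod is pushing only when Section~\ref{sec:main} asks for it. In that case its 40 tiles in rows $a+10,\dots,a+49$, which precede the foot, each have weight 25 with the tall rod of its own color on their left.

Let $V$ be a rod that is to be extracted in a rebuild. Let $c$ be its total weight with the tiles of the print, including the links of Section~\ref{sec:print}, once the column on its left is finished. We will have $-22\le c\le184$, and $c=0$ away from the print.
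\begin{itemize}
\item If a foot pushes $V$, the extractors lower the weight between $V$ and the rest of the machine, that foot excluded, to a value $\rho$. We set
\[
v=99-\rho-c .
\]
Here $\rho=200$ if the foot is in row $a$ or $a+1$, where $a$ is its level, and $\rho=600$ if it is higher. Thus $-685\le v\le-79$.
\item If no foot pushes $V$, the extractors lower that weight to $99-c$.
\end{itemize}
For tall $V$, the left extractor exactly cancels the weight with the left neighbor, and the right extractor does the rest. In all cases the total weight of $V$ with its extractors ends at 99.

Call the hands and rods, other than a rod being extracted, the \emph{frame}. The weights with the print, and the one kind of weak joint, are treated in the next section.

\begin{lemma}\label{lem:beam}
During these operations:
\begin{enumerate}
\item[(a)] no machine tile attaches except as described;
\item[(b)] apart from the described removals of hands, no cut of weight below 100 splits the frame or separates a rod from its extractor; and
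\item[(c)] whatever breaks off has constant size, cannot break again, and can grow only by finishing its own branches.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider a tile other than a root or $D$, at a vacant cell where its parent is missing. From the machine it collects a single weight of at most 90, or one of the sums $25+25$, $30+25$, $30+30$. The two alternative rows for short roots ensure that no tile of a tall rod lies between two such roots, where it would collect $70+30$.

A root needs both supports. Whenever a piece is removed, one of its supports has left before it or leaves with it, so it cannot return. The tile $D$ collects at most 99 without the new tall rod. The only exception would be a missing rod on its right, and then the rod on its left has its own color and vetoes it.

(b) The negative tile of a long extractor arrives only after the extractor is bound to its rod by more than $39000$. This exceeds all negative weights present by more than 100. Moving $D$ to the side of its rod lowers any cut by at least 98, and $D$ alone is bound by 100. So we may merge each finished extractor with its rod, and cancel it against the interface it faces.

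The remaining negative weights sum to less than 7000 in absolute value. (Expelled links are discounted, as justified in Section~\ref{sec:print}.) Hence no cut of weight below 100 crosses a joint or an uncancelled interface, and the beam on each side of the pair being rebuilt acts as one block.

The two blocks are joined by $W$ with weight at least 2250 on each side. The negative weights between them total less than 1000. The hand $W$ stays until both new interfaces are complete, because the new short top follows the interface tiles.

A growing piece with no negative tile yet is bound by at least 100 and weakens no cut. A pushing foot arrives only after its rod is bound to the left block by at least 1000. The weights of the hands were computed above. Hands have no weight with the print, so a cut that removes both a hand and a part of the print has the sum of the two weights.

(c) What breaks off is a hand, or a rod with its extractors. It has no internal negative weight and contains at most one support of any root. A short top in it is covered, so $D$ cannot attach. All other exposed weights are below 100, except for the joints of unfinished branches.
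\end{proof}

Rebuilding with $\delta=0$ rewrites a tape symbol, and adding rods extends the tape. The control can find the ends of the beam from marks that it keeps at a fixed distance from them. So the machine runs any Turing machine over a fixed alphabet, and can perform any of the operations above on demand.

Each state of the control needs $O(1)$ hands of $O(1)$ tiles. Only the joints and outlets of the hands depend on the state, and these glues interact only with themselves. All other glues come from a fixed finite set.

\section{Printing}\label{sec:print}

Assume $|S|\ge3$, since a smaller shape can be its own seed. Translate $S$ so that its rows are positive, its top row is even, and the rightmost cell $t^*$ of its top row lies in an odd column $x^*$. Throughout this section $a$ is odd.

\paragraph{Printing Order.}
We distinguish four kinds of cell.
\begin{itemize}
\item A cell $(x,a)\in S$ is \emph{lazy} if its only neighbor in $S$ is $(x+1,a)$ and $(x+1,a-1)\notin S$. Let $S'$ be $S$ without its lazy cells. These are leaves, so $S'$ is connected.
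\item A cell $(x,a)\in S'$ is \emph{early} if $(x,a-1)\in S$.
\item An early cell is a \emph{tip} if it has a second neighbor in $S$.
\item A cell $(x,a+1)\notin S$ is a \emph{link cell} if
\[
s=(x-1,a+1),\qquad u=(x-1,a+2),\qquad u'=(x,a+2)
\]
are all in $S$, and $(x-1,a+3)\notin S$.
\end{itemize}
The \emph{batch} $(a,x)$ consists of $(x,a)$ if it is in $S'$ and not early, of $(x,a+1)$ if it is in $S$, and of $(x,a+2)$ if it is early. A batch is a vertical segment, possibly empty, and the batches partition $S'$. \emph{Pass} $a$ rebuilds the rods from left to right at level $a$. It prints batch $(a,x)$ when it replaces the rod in column $x$. We call the new rod $R(a,x)$. All rods of one pass have the same color.

\paragraph{Final Tiles.}
The type of a final tile records its row modulo 4 and the picture of $S$ in the square of radius $r$ around it. Here $r=5$ for early cells, $r=3$ for lazy cells, and $r=4$ otherwise. Two adjacent final types have weight 110 if their records agree, and veto each other otherwise. Around a link cell, the bonds $su$ and $uu'$ have weight 170 instead of 110.

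Because of these radii, an early tile determines the type of a non-early left neighbor. Likewise, the neighbor of a lazy cell determines the type of that cell. A lazy tile has no weight with the machine. It attaches at some time after its neighbor is present and its cell is vacant, and it weakens no cut. We ignore lazy tiles until Section~\ref{sec:main}.

\paragraph{Contacts.}
Consider the highest cell of column $x$ that is printed once batch $(a,x)$ is in place. If it lies in row $a$ or above, the foot of $R(a,x)$ lies directly on it. Otherwise the foot is in row $a+1$, except that the rod extends into $(x,a)$ when this cell is lazy and $(x+1,a+1)\notin S$.

The rod holds the print by the \emph{contacts} in Table~\ref{tbl:contacts}. A contact is present only when the cell that it faces is printed by the end of pass $a$.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Tile of $R(a,x)$} & \textbf{Side} & \textbf{Weight}\\ \hline
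foot in row $a+3$ & down & 90\\ \hline
foot in row $a+2$ & down & 90, reduced to 54 if $(x-1,a+1)$ is a link cell\\ \hline
non-foot in row $a+2$ & left & 90 if $(x-1,a+2)$ is a tip\\ \hline
row $a+1$ & left & 16\\ \hline
row $a+1$ & right & 18\\ \hline
row $a+1$ & down & 60 if $(x+1,a)\in S$, or if $(x-1,a)\in S'$ and $(x-1,a+1)\notin S$\\ \hline
row $a$ & right & 60\\ \hline
\end{tabular}
\caption{Weights between a rod and the final tiles that it holds.}
\label{tbl:contacts}
\end{table}

\paragraph{Links.}
If $(x,a+1)$ is a link cell, the one or two tiles of the rod in rows at most $a+1$ form a separate piece, the \emph{link}. The foot is then the tile in row $a+2$. We make the following changes.
\begin{itemize}
\item The foot has weight 26 with $u$ and weight 70 with the link.
\item The link has weight 80 with the type of $s$, which determines the type of the link. It has weight $-60$ with a final tile above it.
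\item If the link has neither of the contacts of weight 60 in the table, its right weight becomes 60. This weight also applies to a rod tile of the same pass.
\end{itemize}
So every link has exactly one contact of weight 60. A link with a down contact attaches by $80+60$, before the foot. Any other link attaches by $80+70$, after the foot, and its last tile has weight $-1$ with the old rod on its right.

A link stays behind when its rod is extracted. It is \emph{expelled} when $u'$ arrives, for its total weight is then at most $80+60+18-60=98$. It may linger before it breaks off, but this is harmless. A cut that separates $s$ from $u'$ crosses a bond of weight 170, which absorbs the $-60$. In any other cut the link contributes a nonnegative amount, since $80-60>0$. For lower bounds on cuts we may therefore delete expelled links and count every bond between final tiles as 110.

\paragraph{Selection.}
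If a rod tile has no final tile on its left when it is built, it vetoes all final types on that side. The only exception is the type that the next pass must place there.

Fix a batch $(a,x)$, and let $V=R(a-2,x+1)$ be the old rod on its right. The batch is \emph{ordered} if its lowest cell lies above an early cell, above a link cell, or to the left of an early cell. Otherwise it is \emph{free}. It is \emph{isolated} if none of its cells has a neighbor in an earlier batch. The weights between $V$ and the selected tiles are as follows.
\begin{itemize}
\item \textbf{Ordered batch.} The weight is $45$ for a tile above a link cell. It is $-11$ for a tile that is not the lowest and has a left neighbor in $S$. Otherwise it is $0$.
\item \textbf{Free batch.} The weight is $-1$. The exception is an isolated batch with an early cell, where it is $18$ for the early tile and $-19$ for the tile below.
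\end{itemize}
A rod tile with a down contact can have a positive selection weight only in the case $54+45$. Hence:
\begin{equation}\label{eq:99}
\text{the positive weights of any one rod tile with final tiles sum to at most } 99.
\end{equation}
All of this depends only on a bounded window of $S$, so finitely many blueprints suffice.

\paragraph{Waiting Feet.}
The foot of $R(a,x)$ \emph{waits} if the batch is ordered, or if the rod has a link with a down contact. Its joint then has strength $99-v-\ell=\rho+c-\ell$, where $\ell\le26$ is its left weight. So it cannot attach until the tile below it is present.

Once $V$ is gone, a waiting foot may be treated as a rigid part of its rod, because its joint outweighs all its other weights together. In row $a+1$ we have $c\ge45$ and $\ell\le16$, so the joint is at least 229, against at most $60+18+60$. In a higher row the joint is at least 552, against at most 99 for the contacts and at most 191 for a later repulsion.

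\paragraph{Holding the Print.}
A \emph{route} is a path along positive weights from a printed tile or a link to a rod. A family of routes has \emph{capacity} $k$ if it carries $k$ units of flow without exceeding any weight. The positive weights across a cut that separates the sources from those rods then sum to at least $k$.

\begin{lemma}\label{lem:routes}
The following hold whenever the rods named are present.
\begin{enumerate}
\item[(a)] Consider the right contacts of $R(a,x)$, and its down contact of weight 60 if $(x+1,a)\in S$. The tiles that they touch have routes to $R(a,x+1)$ that can carry the weights of these contacts. A link in column $x$ has a route of capacity 54 to $R(a,x+1)$.
\item[(b)] A tile at $(x,a+1)$ has routes of capacity 108 to $R(a,x-1)$ and $R(a,x)$.
\item[(c)] A tip at $(x,a+2)$ has routes of capacity 106 to $R(a,x+1)$ and $R(a,x+2)$.
\end{enumerate}
\end{lemma}

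\begin{proof}
(a) The tiles in question are bonded to the top printed tile of column $x+1$. If $(x+1,a+1)\in S$, the down contact of that column is $90\ge60+18$, or 54 next to a link. Otherwise only a single contact of weight 60 is in question, and the down contact of column $x+1$ is 60. In the lazy case this uses $|S|\ge3$, which gives $(x+1,a)$ a right neighbor. The contact of weight 60 of a link leads to one of these routes, or directly to the rod.

(b) Add the down contact of column $x$ to a route through $(x-1,a+1)$. If that cell is final, we get at least $90+54$ from the down contact of its column. If it is a rod tile, we get $90+18$. If it is a link, we get at least $54+60$, using its right or down contact and then its weight 70 with the foot.

(c) Suppose $(x+1,a+1)\in S$. Then $R(a,x+1)$ gives 90. The rod $R(a,x+2)$ gives a down contact of 90, a left contact of 16, or 70 through a link. Suppose $(x+1,a+1)\notin S$. Then $R(a,x+1)$ gives $90+16$, unless that cell is a link cell. In that case the foot gives 26 and the link takes 80, of which 70 go to the foot and 10 follow (a).
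\end{proof}

In \emph{state} $(a,x)$, the batches before $(a,x)$ are printed and column $x$ has no rod. The columns to its left hold the rods and links of pass $a$. The columns to its right hold those of pass $a-2$. If $(x,a-1)$ is a link cell, its link is still there.

\begin{lemma}\label{lem:hold}
In state $(a,x)$, every nonempty set $Z$ of final tiles and links has weight at least 106 with the rest of the assembly. If batch $(a,x)$ is nonempty and free, this holds without the rod in column $x+1$.
\end{lemma}

\begin{proof}
All weights involved are nonnegative. If $Z$ splits a connected component of the print, it cuts a bond of weight 110. A set consisting only of links has weight at least $80+60$. So let $Z$ contain a whole component $X$. Either $X=S'$, and then it contains $t^*$, or $X$ has an unprinted neighbor in $S'$. By the printing order, one of three cases holds.
\begin{enumerate}
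\item $X$ contains a tile in row $a+1$. Apply Lemma~\ref{lem:routes}(b).
\item $X$ contains a tip in row $a$ and in a column at least $x$. Apply Lemma~\ref{lem:routes}(c) to pass $a-2$.
\item $X$ contains $p=(x-1,a)$, the cell above $p$ is not in $S$, and $(x,a)\in S'$ is unprinted.
\end{enumerate}
In the third case $p$ has a down contact of 60, and we need a second route. If the left neighbor of $p$ is in $S'$, the down contact of its column is at least 54. If the left neighbor is lazy, the rod in that cell gives 60. Otherwise $p$, not being lazy, must be early. Then $(x,a-1)$ is a link cell, and Lemma~\ref{lem:routes}(a) gives 54.

The rod in column $x+1$ is needed only if $(x,a)$ is early or $(x,a-1)$ is a link cell. In those cases the batch is empty or ordered.
\end{proof}

\paragraph{Printing One Column.}
We can now analyze one step under every order of events.

\begin{lemma}\label{lem:step}
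Start in state $(a,x)$, and let $V=R(a-2,x+1)$. Then the batch, the rod $R(a,x)$ and its link are placed, and no other tile attaches in that column. Apart from hands and expelled links, the only possible break removes $V$ with its extractors. It becomes possible only after all these tiles are in place, and it leads to state $(a,x+1)$.
\end{lemma}

\begin{proof}
\textbf{Attachments.} Every cell of column $x$ in rows $a,\dots,a+3$ has on its right either $V$ or an early tile. So only the intended final types can attach there.

A rod tile cannot attach without its parent. This follows from~\eqref{eq:99}, with two further cases. The old foot above a link collects only $70+26$. A new tile with a link on its left and a down contact collects 120, but it is a foot, and $V$ repels it by at least 79. Link types attach only next to the appropriate $s$.

In an ordered batch, the lowest tile attaches to an early neighbor. If it is $u'$, it collects at least $170-60$. A higher tile collects at most $110-11$ until the tile below it is present. So the batch grows upward, and the waiting foot comes last.

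If a free batch is not isolated, it spreads from an earlier neighbor, each tile collecting at least $110-1$. In a nonempty isolated batch, the top tile attaches after the foot, and the others follow it:
\begin{itemize}
\item in row $a+2$ it collects $90+18$;
\item in row $a+1$ it collects $90+18-1$, or $54+60-1$ next to a link;
\item in row $a$ it is not lazy, so its left neighbor is lazy, and it collects $60+60-1$.
\end{itemize}

\textbf{Cuts.} By Lemma~\ref{lem:beam}, we need only consider cuts with the frame on one side. Let $Z$ be the set of final tiles and links on the other side. A waiting foot needs separate attention. If it is separated from both its rod and $V$, its joint and its push together contribute $99-\ell\ge0$, and on its own it is bound by at least 100. If it is separated from its rod but not from $V$, moving it to its rod lowers the cut.

\emph{First suppose that $V$ is on the side of the frame.} We do not use the contacts of a waiting foot here. The routes of Lemma~\ref{lem:hold} remain available, with one exception. When $u'$ expels a link, the component of $u$ loses a route. It still has the down contact 60 of $u$. It also gains 45 from $V$, or 90 through an early right neighbor of $u'$.

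Thus the positive weights leaving $Z$ sum to at least 105 if $Z$ contains an older tile. The same bound holds if $Z$ contains only new tiles, by the attachment sums above. The weights $-1$ total at most 3. The tile with weight $-19$ also has a contact of at least 18 on its left, which we have not yet counted.

It remains to consider a tile in $Z$ with weight $-11$. It has routes of capacity 54 through its left neighbor, and of capacity 90 down its own column to the old rods. So the cut is at least $144-22$. In all cases the cut has weight at least 100.

\emph{Now suppose that $V$ is on the side of $Z$.} Before the foot arrives, the cut has weight at least $\rho-22\ge100$. Afterwards, the calibration gives it weight
\[
99+m+\mathrm{out}(Z)-c(Z).
\]
Here $c(Z)$ is the weight between $Z$ and $V$, and $\mathrm{out}(Z)$ is the weight between $Z$ and everything else. The term $m$ accounts for tiles still missing from the extractors, the batch and the link. Every such tile, or the last tile of its piece, has a negative weight still to contribute. The only exception is the tile with weight 18, which is followed by the one with weight $-19$. So $m\ge1$ until all are present, and then $m=0$.

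This settles the case $Z=\emptyset$. For $Z\ne\emptyset$ we show that $\mathrm{out}(Z)>c(Z)$.

Let the batch be nonempty and free. Then the contacts of $V$ sum to at most 94. If $Z$ contains an older tile or link, Lemma~\ref{lem:hold} gives $\mathrm{out}(Z)\ge106$. If $Z$ also contains the new tile with weight 18, that tile has its own route of capacity 90. If $Z$ contains only new tiles, then $c(Z)\le18$ and $\mathrm{out}(Z)\ge80$.

Let the batch be empty or ordered. Since the foot is present, so is everything that Lemma~\ref{lem:hold} uses in state $(a,x+1)$. Hence $\mathrm{out}(Z)\ge106$. We are done unless $c(Z)>99$. That requires $Z$ to contain $p=(x,a)$, where either $p$ is a tip held by a left contact of 90, or $p=u'$ has weight 45 with $V$.

In both cases $p$ has routes of capacity 108 to the \emph{new} rods.
\begin{itemize}
\item If $p=u'$, the down contacts of columns $x-1$ and $x$ give at least $60+54$.
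\item If $p$ is a tip and $(x,a+1)\in S$, use Lemma~\ref{lem:routes}(b).
\item Otherwise $p$ is a tip with no right neighbor, since such a neighbor would be early or would create a link, and $V$ would have no left contact of 90. So $p$ has a left neighbor. If $(x-1,a+1)\in S$, use Lemma~\ref{lem:routes}(b) for that tile. If not, columns $x-1$ and $x$ give $60+60$.
\end{itemize}
By Lemma~\ref{lem:routes}(a), some contacts of $V$ are matched by routes to the \emph{old} rod in column $x+2$. These routes are disjoint from the ones just found.

If $p$ is a tip, then $(x,a-1)\in S$. By Table~\ref{tbl:contacts}, a down contact of $V$ then requires a right neighbor, so it is matched. The unmatched weights are $90+16$. If $p=u'$, the unmatched weights are at most $45+60$. Both sums are below 108, so $\mathrm{out}(Z)>c(Z)$.
\end{proof}

\section{Unscaled Shapes}\label{sec:main}

\begin{theorem}\label{thm:main}
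Every finite connected shape $S$ is exactly assembled, with garbage bound $O(1)$, by a system of temperature 100 and size $O(\frac{K(S)}{\log K(S)})$. In the result, every two adjacent tiles are bonded with at least the temperature. For $|S|\ge3$, the seed, the bound on strengths, and the finite set of interactions between distinct glues are independent of $S$.
\end{theorem}

\begin{proof}
The seed is a beam of 500 pairs at level $-3$, carrying one hand. The control first writes a shortest program for $S$ on the tape. By Section~\ref{sec:encode}, this takes $O(\frac{K(S)}{\log K(S)})$ states. Everything else takes $O(1)$ states, so Section~\ref{sec:beam} gives the stated size.

\textbf{Preparation.} The control runs $U$ to obtain $S$. Let $b+1$ be the top row of $S$ in the coordinates of Section~\ref{sec:print}. The control lengthens the beam and reserves nested intervals of pairs
\[
I_{-1}\supset I_1\supset I_3\supset\dots\supset I_{b+2}.
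\]
Each is obtained from the one before by dropping a pair at each end. The last contains the columns of $S$ with a margin of 200 pairs. The work tape lies at least 200 pairs to the left of $I_{-1}$, and the beam extends at least 200 pairs to its right. The control gives all pairs of $I_{-1}$ the color that belongs to level $-3$.

\textbf{Printing.} For $a=-1,1,\dots,b$, the control performs pass $a$ on $I_a$. For each pair it computes the blueprints on the work tape, carries them in its finite state to the first pair not yet rebuilt, and rebuilds that pair with $\delta=2$. Every short rod of the pass except the last is pushing. Because the intervals shrink, neighboring levels always differ by at most 2.

Pass $-1$ prints nothing and only installs the rods that select the first tiles. By Lemmas~\ref{lem:beam} and~\ref{lem:step}, after pass $b$ the print is $S'$, together with some lazy tiles and expelled links. It is held with capacity 108 by the pair in columns $x^*-1$ and $x^*$.

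\textbf{Cleaning.} The control now performs pass $b+2$, but skips that pair. The short rod just before the skipped pair is not pushing. The batches are empty and the new rods have no contacts. Pass $b$ has no tips or links, so each extracted rod has contacts totaling at most $94<108$. As in Lemma~\ref{lem:step}, each rod leaves without any of the print. The control then trims the beam from both ends, until 100 pairs remain on each side of $x^*$.

\textbf{Release.} Let $c^*$ be the weight between the print and the skipped pair, so that $108\le c^*\le184$. The control starts one last rebuild, in column $x^*+1$ with $\delta=0$. The new tall rod does not support $D$, so the machine stops there. This rod grows down to row $b+1$. Its last tile has weight $99-c^*$ with the tile at $t^*$, and vetoes all other final types.

The whole print is now bound by 99. A proper part of the print that contains $t^*$ is bound by at least $110+90-85$, and other parts are unaffected. So the print breaks off whole. Its remaining links fall away and its missing lazy tiles attach. This gives an assembly $A$ of shape $S$.

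\textbf{Terminality.} Every cut of $A$ has weight at least 110. At a vacant cell next to $A$, all final types are vetoed, a rod tile collects at most 99 by~\eqref{eq:99}, and a link tile collects at most 98. No other tile has a positive weight with a final tile. So $A$ is terminal.

\textbf{Garbage.} The garbage consists of links, the assemblies of Lemma~\ref{lem:beam}(c), and the stopped machine. All have constant size. A single rod offers a final tile only one weight, which is below 100. In the stopped machine, the only cell next to two contacts is $t^*$, and the releasing tile lowers its total to at most 99. So no garbage ever acquires a final tile.

Finally, the control performs finitely many operations, and each involves finitely many events. All three conditions of Definition~\ref{def:exact} follow.
\end{proof}

\section{Lower Bound}\label{sec:lower}

The matching bound is the usual counting argument~\cite{SW,LSW}, adapted to our measure of size.

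\begin{theorem}\label{thm:lower}
Fix bounds on the temperature, the absolute values of the strengths, and the number of tiles in the seed. Then any system that exactly assembles $S$ has size $\Omega(\frac{K(S)}{\log K(S)})$.
\end{theorem}

\begin{proof}
A system of size $n$ is described in $O(n\log n)$ bits by listing its tile types, its interacting pairs of glues, and its seed. Whether an assembly is terminal can be decided by trying all cuts and all single attachments. A fixed program can therefore enumerate the producible assemblies until it finds a terminal one with a final tile, and then output its shape. Hence $K(S)=O(n\log n)$.
\end{proof}

\section{Writing the Program with $\frac{K(S)}{\log K(S)}$ States}\label{sec:encode}

We used the fact that any string of $k$ bits can be written by a Turing machine with a fixed alphabet and $O(k/\log k)$ states. This is due to Chaitin~\cite{Cha}, and we recall a proof.

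Let $m=\lceil 2k/\log_2k\rceil$. For large $k$ we have $m^m\ge2^{k+1}$, so the string can be encoded by digits $d_1,\dots,d_m\in\{1,\dots,m\}$. The machine has states $g_1,\dots,g_m$ and $w_1,\dots,w_m$, and it keeps a unary counter $i$.

It walks across the counter, passing through the states $g_1,g_2,\dots$ in turn. When the counter ends in state $g_i$, it jumps to state $w_{d_i}$. Each state $w_j$ writes one mark and passes to $w_{j-1}$, so exactly $d_i$ marks are written. A fixed routine stores this digit, increments the counter, and repeats. Once the counter exceeds $m$, another fixed routine converts the digits to binary. The total is $2m+O(1)$ states.

\section{Conclusion}\label{sec:conclusion}

With repulsive forces, the cost of assembling a shape from a seed is determined by its Kolmogorov complexity, and no scaling is needed. The same proof handles shapes whose cells carry labels from a fixed alphabet: include the labels in the records of the final tiles. The number of events is polynomial in $|S|$ and in the running time of the chosen program.

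We have not shown that scale 1 is possible when only equal glues interact. Our rods hold and select final tiles through the same sides that later carry the bonds of the shape, so removing the table of interactions appears to need a new idea. We also made no effort to lower the temperature or the constants, and the corresponding question for shapes in three dimensions remains open.

\begin{thebibliography}{99}

\bibitem{ACG} G.~Aggarwal, Q.~Cheng, M.~H. Goldwasser, M.-Y. Kao, P.~Moisset de~Espan\'es, and R.~T. Schweller, \emph{Complexities for generalized models of self-assembly}, SIAM Journal on Computing \textbf{34} (2005), 1493--1515.

\bibitem{Cha} G.~J. Chaitin, \emph{On the length of programs for computing finite binary sequences}, Journal of the ACM \textbf{13} (1966), 547--569.

\bibitem{CLSW} C.~Chalk, A.~Luchsinger, R.~Schweller, and T.~Wylie, \emph{Self-assembly of any shape with constant tile types using high temperature}, ESA 2018, LIPIcs 112, 14:1--14:14.

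\bibitem{DPSS} E.~D. Demaine, M.~J. Patitz, R.~T. Schweller, and S.~M. Summers, \emph{Self-assembly of arbitrary shapes using RNAse enzymes: Meeting the Kolmogorov bound with small scale factor}, STACS 2011, 201--212.

\bibitem{DKM} D.~Doty, L.~Kari, and B.~Masson, \emph{Negative interactions in irreversible self-assembly}, Algorithmica \textbf{66} (2013), 153--172.

\bibitem{LSW} A.~Luchsinger, R.~Schweller, and T.~Wylie, \emph{Self-assembly of shapes at constant scale using repulsive forces}, arXiv:1608.04791, 2016.

\bibitem{ScW} N.~Schiefer and E.~Winfree, \emph{Universal computation and optimal construction in the chemical reaction network-controlled tile assembly model}, DNA 21, 2015, 34--54.

\bibitem{SS} R.~Schweller and M.~Sherman, \emph{Fuel efficient computation in passive self-assembly}, SODA 2013, 1513--1525.

\bibitem{SW} D.~Soloveichik and E.~Winfree, \emph{Complexity of self-assembled shapes}, SIAM Journal on Computing \textbf{36} (2007), 1544--1569.

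\bibitem{Sum} S.~M. Summers, \emph{Reducing tile complexity for the self-assembly of scaled shapes through temperature programming}, Algorithmica \textbf{63} (2012), 117--136.

\bibitem{Nubots} D.~Woods, H.-L. Chen, S.~Goodfriend, N.~Dabby, E.~Winfree, and P.~Yin, \emph{Active self-assembly of algorithmic shapes and patterns in polylogarithmic time}, ITCS 2013; arXiv:1301.2626.

\end{thebibliography}

\end{document}
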